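\documentclass[12pt,a4paper]{article}
\usepackage[top=3.0cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\chis}[1]{\chi_{s}'(#1)}
\newcommand{\chils}[1]{\chi_{s,l}'(#1)}
\newcommand{\F}{\mathsf{F}}
\newcommand{\N}{\mathsf{N}}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\blacklozenge$\medskip}

\begin{document}

\title{\bf List strong edge-coloring of subcubic graphs:\\ nine colors away from short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{strong edge-coloring}, edges at distance at most $2$ receive different colors.
Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a proved that every graph of maximum degree $3$
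has such a coloring from any lists of size $10$.
We show that the tenth color is needed only next to short cycles:
there is a constant $g$ such that lists of size $9$ suffice on all edges with no endvertex on or adjacent to a cycle of length less than $g$.
In particular, subcubic graphs of girth at least $g$ have list strong chromatic index at most $9$.
The same bound holds for almost all cubic graphs.
To our knowledge, both bounds are new even without lists.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and a graph is \emph{subcubic} if its maximum degree is at most $3$.
Distances between edges are measured in the line graph, and two distinct edges \emph{conflict} if their distance is at most $2$.
A \emph{strong edge-coloring} gives different colors to conflicting edges.
The \emph{strong chromatic index} $\chis{G}$ is the smallest number of colors in such a coloring of $G$.

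Andersen~\cite{And92} and Hor\'ak, Qing, and Trotter~\cite{HQT93} showed that $\chis{G}\le 10$ for every subcubic graph $G$,
which is the subcubic case of the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il.
Nine colors suffice if $G$ is bipartite~\cite{SY93} or planar~\cite{KLR16}, and this is believed to be the general rule.

\begin{conjecture}[Hocquard, Lajou, and Lu\v{z}ar~\cite{HLL22}]
\label{con:nine}
Apart from the Wagner graph and $K_{3,3}$ with one subdivided edge, every connected bridgeless subcubic graph $G$ satisfies $\chis{G}\le 9$.
\end{conjecture}

Lu\v{z}ar, M\'a\v{c}ajov\'a, \v{S}koviera, and Sot\'ak~\cite{LMSS22} further conjectured that $7$ colors suffice when the girth is at least $5$.
Nevertheless, we know of no earlier bound below $10$ for subcubic graphs of girth at least $g$, however large the constant $g$ is.

\subsection{List strong edge-coloring}

Given a list $L(e)$ of colors for every edge $e$, a \emph{strong $L$-edge-coloring} is a strong edge-coloring in which every edge takes a color from its list.
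The \emph{list strong chromatic index} $\chils{G}$ is the smallest $k$ for which one exists whenever all lists have size at least $k$.
Dai, Wang, Yang, and Yu~\cite{DWYY18} bounded it by $11$ for subcubic graphs, and the sharp general bound was found later.

\begin{theorem}[Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a~\cite{LMSS24}]
\label{thm:ten}
Every subcubic graph $G$ satisfies $\chils{G}\le 10$.
\end{theorem}

The authors of~\cite{LMSS24} conjectured the bound $8$ for connected bridgeless subcubic graphs on at least $13$ vertices,
and proposed the bound $9$ as a first step.
Our main result strengthens Theorem~\ref{thm:ten} by confining the tenth color to the vicinity of short cycles.

\begin{theorem}
\label{thm:main}
There is an integer $g$ with the following property.
Let $G$ be a subcubic graph, and let $L$ be a list assignment such that
\begin{enumerate}[(a)]
\item $|L(e)|\ge 10$ if an endvertex of $e$ lies on, or has a neighbor on, a cycle of length less than $g$;
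\item $|L(e)|\ge 9$ for every other edge $e$.
\end{enumerate}
Then $G$ has a strong $L$-edge-coloring.
\end{theorem}

The core of the theorem is the case with no short cycles, which confirms Conjecture~\ref{con:nine} and its list version for large girth.

\begin{theorem}
\label{thm:girth}
There is an integer $g$ such that every subcubic graph $G$ of girth at least $g$ satisfies
$$
\chils{G}\le 9\,.
$$
\end{theorem}

The method also tolerates a few isolated short cycles.

\begin{theorem}
\label{thm:random}
Let $G$ be a uniformly random cubic graph on $n$ labeled vertices, with $n$ even.
Then $\chils{G}\le 9$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

We do not prove Conjecture~\ref{con:nine} in full, and we do not compute the constant $g$, which is large.

The proof of Theorem~\ref{thm:ten} deletes a shortest cycle and extends a coloring of the rest.
With nine colors, this extension may be impossible.
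Instead, we give an uncolored edge a color, recolor the edges that now clash with it, and continue along a random branching tree.
We choose the colors so that the expected load of the tree contracts in a weighted $\ell^2$-norm.
This makes the tree die out, and in a graph of large girth it also keeps the branches apart.
The use of random non-intersecting augmenting structures is borrowed from the multi-step Vizing chains of Bernshteyn~\cite{Ber22} and Bernshteyn and Dhawan~\cite{BD23}.

Section~\ref{sec:prel} collects auxiliary results.
Theorems~\ref{thm:girth} and~\ref{thm:random} are proved in Section~\ref{sec:girth}, and Theorem~\ref{thm:main} in Section~\ref{sec:short}.
Open problems are listed in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prel}

We write $N_2(e)$ for the set of edges that conflict with $e$. In a subcubic graph it has at most $12$ elements.
A \emph{partial coloring} assigns colors from the lists to some of the edges, with different colors on conflicting edges.
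A strong $L$-edge-coloring of an induced subgraph of $G$ is a partial coloring of $G$.
For an uncolored edge $e$, the set $A(e)$ of \emph{available} colors consists of the colors of $L(e)$ not used on $N_2(e)$.

The first lemma is a variant of an argument of Erd\H{o}s, Rubin, and Taylor~\cite{ERT80}.

\begin{lemma}
\label{lem:pairs}
Suppose that a partial coloring leaves $n$ edges uncolored.
Among them, choose $t$ disjoint pairs of non-conflicting edges and a set $R$ of $r$ unpaired edges. Assume that
\begin{enumerate}[(i)]
\item $|A(e)|+|A(e')|\ge n$ for every chosen pair $\set{e,e'}$;
\item $|A(e)|\ge t+r$ for every uncolored edge $e$;
\item $|A(e)|\ge n-t$ for every unpaired uncolored edge $e\notin R$.
\end{enumerate}
Then the coloring extends to all the edges.
\end{lemma}

\begin{proof}
If the edges of a pair have a common available color, we give it to both and apply induction with $n-2$ and $t-1$.
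Otherwise, we apply Hall's theorem.
A set of uncolored edges containing a pair has at least $n$ available colors in total.
Any other set has at most $n-t$ edges, and at most $t+r$ edges unless it contains an edge as in~(iii).
\end{proof}

The second lemma is what Claims~5 and~6 in the proof of~\cite[Theorem~1.4]{LMSS24} establish, by the Combinatorial Nullstellensatz.
(For a $6$-cycle, one first colors one edge leaving the cycle greedily.)
It is our only computer-assisted ingredient, and it is used only in Section~\ref{sec:short}.

\begin{lemma}[\cite{LMSS24}]
\label{lem:long}
Let $C$ be a shortest cycle of a subcubic graph $G$. Suppose that $C$ has length at least $6$,
its vertices have degree $3$, and all edges incident with them have lists of size at least $10$.
Then every strong $L$-edge-coloring of $G-V(C)$ extends to $G$.
\end{lemma}

Given an integer $g\ge 7$, we call a cycle \emph{short} if its length is less than $g$.
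We denote by $Z$ the set of edges at distance at most $2$ from an edge of a short cycle.

\begin{lemma}
\label{lem:walk}
Let $f_0,\dots,f_j$, with $j\ge 2$, be edges outside $Z$ such that consecutive edges conflict,
while $f_{i-1}$ and $f_{i+1}$ are distinct and do not conflict for $0<i<j$.
If $f_0$ and $f_j$ are equal or conflict, then $2(j+1)\ge g$.
\end{lemma}

\begin{proof}
Passing to a shortest subsequence of consecutive terms with the same property,
we may assume that $f_0,\dots,f_j$ are distinct and form an induced cycle of length at least $4$ in the conflict relation.
Let $G'$ consist of these edges and, for each cyclically consecutive pair at distance $2$, one edge joining them.

Suppose that $G'$ is a forest. Assign to each edge the subtree formed by the edge itself and the nearer halves of its adjacent edges.
Two edges conflict in $G'$ exactly when their subtrees meet.
This is a contradiction, since intersection graphs of subtrees of a tree are chordal~\cite{Gav74}.
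Hence $G'$ contains a cycle. It has at most $2(j+1)$ edges, and it is not short because no $f_i$ lies in $Z$.
\end{proof}

\section{Graphs of large girth}
\label{sec:girth}

Throughout this section, $G$ is subcubic, every list has size exactly $9$, and $\varphi$ is a partial coloring.

An \emph{arc} is an ordered pair $(e,f)$ of conflicting edges with $f$ colored.
It represents the situation in which $e$ has taken the color $\varphi(f)$, so that $f$ needs a new one.
For $c\in L(f)\setminus\set{\varphi(f)}$, let
$$
B(e,f,c)=\set{h\in N_2(f)\setminus\set{e} : \varphi(h)=c}\,.
$$
These are the edges that must be recolored in turn if $f$ takes $c$.
The color $c$ is \emph{admissible} for $(e,f)$ if no edge of $B(e,f,c)$ conflicts with $e$.
In particular, $\varphi(e)$ is admissible whenever it belongs to $L(f)$.

We now assign weights to arcs. Let $z$ be an endvertex of $e$.
For every other edge $f$ at $z$, the edges adjacent to $f$ and not incident with $z$ form a \emph{twig} of $e$ at $z$.
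Let $\rho(e,z)\in\set{0,1,2}$ be the number of colors of $L(e)$ that appear in two different twigs of $e$ at $z$.
Put $\theta_0=48$, $\theta_1=70$, $\theta_2=130$, and
$$
w(e,f)=
\begin{cases}
100 & \text{if $e$ and $f$ are at distance $2$,}\\
\theta_{\rho(e,z)} & \text{if $e$ and $f$ share the vertex $z$.}
\end{cases}
$$

\subsection{Choosing the new color}

Fix a colored edge $f$. A \emph{scheme} at $f$ is a rule by which every $e\in N_2(f)$ splits the amount $w(e,f)$ among the colors admissible for $(e,f)$.
We say that $e$ \emph{sends} these parts to the colors.
The \emph{load} $\ell(f,h)$ of a colored edge $h\in N_2(f)$ is the total amount sent to $\varphi(h)$ by edges other than $h$.
If $e$ sends a positive amount to $c$, then the \emph{congestion} of $(e,c)$ is
$$
\sum_{h\in B(e,f,c)}\frac{\ell(f,h)}{w(f,h)}\,.
$$

\begin{lemma}
\label{lem:scheme}
There is an absolute constant $\lambda\in(0,1)$ such that every colored edge $f\notin Z$ has a scheme with all congestions at most $\lambda$.
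\end{lemma}

\begin{proof}
Let $f=uv$. Since $f\notin Z$, no cycle of length at most $6$ passes through $u$ or $v$.
Thus $N_2(f)$ splits into the \emph{sides} $u$ and $v$.
Each side has at most two \emph{near} edges, adjacent to $f$, and at most four \emph{far} edges, lying in the twigs of $f$.
Two edges of $N_2(f)$ conflict exactly when both are near, or they lie on the same side and one is near, or they lie in the same twig.
We replace missing near and far edges by fictitious uncolored ones, which have to send $48$ and $100$, respectively. This can only increase the loads.
Only finitely many configurations of colors and weights occur, up to renaming the colors.
It therefore suffices to make all congestions less than $1$.

If some color of $L(f)\setminus\set{\varphi(f)}$ is not used on $N_2(f)$, then every edge sends everything to it.
So assume that these eight colors determine eight nonempty \emph{classes} in $N_2(f)$.
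An edge is \emph{single} if it forms a class by itself, and \emph{void} if it lies in no class.
A single edge sends everything to its own color, with congestion $0$.

A \emph{block} is a void edge or a class with at least two edges.
The \emph{surplus} of a void edge is $1$, and that of a class $K$ is $|K|-1$.
As there are twelve edges and eight classes, \emph{the surpluses of the blocks add up to $4$}.
We write $\N,\F$ for near and far edges on side $u$, and $\N',\F'$ for those on side $v$.
We name the type of a block by listing its edges; for example, $\F$ is a void far edge on side $u$.

Let $a$ be a near edge on side $u$. One twig of $a$ at $u$ consists of the near edges on side $v$, and the other is a twig of $f$ at $u$. Hence the following holds, as does its mirror image.
\begin{quote}
$(*)$\quad If $w(a,f)=\theta_j$, then at least $j$ near edges on side $v$ have the color of a far edge on side $u$, and so lie in blocks.
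\end{quote}

\noindent\textbf{Step 1.}
Some edges in blocks send a part of their amount to their own color.
\begin{itemize}
\item In a class $\set{e,h}$, the edge $e$ sends $\min\set{w(e,f),\,w(f,h)-1}$, and symmetrically for $h$.
\item A class of size $3$ consists of two far edges on one side and an edge $h$ on the other.
The two far edges send $t=19,25,33,39$ each if $w(f,h)=48,70,100,130$, respectively.
The congestion is $t/100+2t/w(f,h)<1$.
\end{itemize}
No other edge of a block sends anything in this step.
What an edge of a block still has to send is its \emph{rest}.

\medskip
\noindent\textbf{Step 2.}
We try to send the rests on each side to the colors of single edges on the opposite side.
For a far edge, all these colors are admissible. For a near edge, the colors of the far single edges are.
Consider the direction from $u$ to $v$.
Let $D$ be the total rest on side $u$, and let $S$ be the sum of $w(f,h)$ over the single edges $h$ on side $v$.

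\begin{claim}
\label{cl:total}
Either $D=0$ or $D<S$.
\end{claim}

\begin{proofclaim}
Define the \emph{excess} of a block as the total rest of its edges on side $u$, plus $100$ for each of its far edges on side $v$, minus $100$ times its surplus.
The blocks with no near edge on side $v$ are called \emph{plain}.
They are as follows, where $\omega=w(a,f)$ for the near edge $a$ of the block.
$$
\begin{array}{l|cccccc}
\text{type} & \F,\ \F' & \N & \F\F & \F\F' & \N\F' & \F\F\F'\\ \hline
\text{surplus} & 1&1&1&1&1&2\\
\text{excess} & 0&\omega-100&-98&1&\max\set{\omega-99,0}&34
\end{array}
$$
$$
\begin{array}{l|cccc}
\text{type} & \F'\F' & \F\F'\F' & \N\F'\F' & \F\F\F'\F'\\ \hline
\text{surplus} & 1&2&2&3\\
\text{excess} & 100&100&\omega&100
\end{array}
$$
The number of blocks from the second table is $\rho=\rho(f,v)$.
The \emph{credit} of a near edge on side $v$ is $\theta_\rho$ if it is single, and minus the excess of its block otherwise:
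$$
\begin{array}{l|cccc}
 & \text{single} & \N' & \F\N' & \F\F\N'\\ \hline
\rho=0 & 48&100&47&38\\
\rho=1 & 70&100&69&50\\
\rho=2 & 130&100&100&78
\end{array}
$$
Since the surpluses add up to $4$, the difference $S-D$ equals the sum of the two credits minus the total excess $X$ of the plain blocks.
Call a near edge $a$ on side $u$ \emph{heavy} if it lies in a block and $w(a,f)=130$.
By $(*)$, if there is a heavy edge, then the plain blocks have total surplus at most $2$.

Let $\rho=0$. Then $X\le 2\cdot 34$ if there is no heavy edge, and $X\le 2\cdot 31$ otherwise. The credits add up to at least $76$.

Let $\rho=1$. Then $X\le 100+34+1$ if there is no heavy edge, and $X\le 131$ otherwise.
The credits add up to at least $138$, unless there is a block $\F\F\N'$.
In that case there is only one such block, there is no heavy edge, and the plain blocks have total surplus at most $2$.
So $X\le 101$, while the credits add up to at least $119$.

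Let $\rho=2$. There is no heavy edge, as this would require total surplus $5$.
Two blocks contain all far edges on side $v$, and so $X\le 200$.
If a near edge on side $v$ is single, then the credits add up to at least $208$.
Otherwise there are two blocks $\F'\F'$ and two blocks of type $\N'$ or $\F\N'$, and then $D=0$.
\end{proofclaim}

Let $D_0$ be the total rest of the near edges on side $u$, and let $m$ be the number of far single edges on side $v$.
Call a near edge on side $u$ \emph{exposed} if its block has type $\N$ or $\N\F'\F'$.
A near edge on side $u$ that is not exposed has rest at most $31$, and positive rest only if it is heavy.

Let $q$ be the number of near edges, on both sides, lying in blocks of types other than $\N\F'$.
A block of surplus $s$ has at most $2s$ far edges on side $v$, and at most $2(s-1)$ if it contains one of these $q$ edges. Therefore
\begin{equation}
\label{eq:q}
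4-m\le 2(4-q)\,.
\end{equation}

\begin{claim}
\label{cl:near}
If $m\ge 1$, then $D_0<100m$.
\end{claim}

\begin{proofclaim}
Assume that $D_0\ge 100$.
Then either there is an exposed edge and a heavy edge (possibly the same one),
or there are two exposed edges, one of them with $w(a,f)=70$.
By $(*)$ we have $q\ge 3$, and so $m\ge 2$ by~\eqref{eq:q}.
If $D_0\ge 200$, then there are two exposed edges and one of them is heavy. In this case $q=m=4$ and $D_0\le 260$.
\end{proofclaim}

Suppose that $D_0=0$ or $m\ge 1$.
We spread the rests of the near edges evenly over the far single edges on side $v$.
Then we spread the rests of the far edges over all single edges on side $v$, in proportion to their unused weight.
By Claims~\ref{cl:total} and~\ref{cl:near}, each of these single edges $h$ gets load less than $w(f,h)$.
If this works in both directions, we are done.

\medskip
\noindent\textbf{Step 3.}
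By symmetry, it remains to treat the case $D_0>0$ and $m=0$. Here $q\le 2$ by~\eqref{eq:q}.
There is no heavy edge. Indeed, an exposed heavy edge gives $q\ge 3$,
and a heavy edge in a block $\N\F'$ leaves only one unit of surplus for the other three far edges on side $v$.
Thus only exposed edges contribute to $D_0$.
The far edges on side $u$ can still be served as in Step~2, because $D<S$.
We treat the exposed edges differently, and then redo the direction from $v$ to $u$.

If $q=2$, then equality holds in~\eqref{eq:q}, so every block has type $\N$, $\N'$, $\F\N'$, $\F'\F'$, or $\N\F'\F'$.
Together with $(*)$, this leaves three cases.
\begin{enumerate}[(A)]
\item There are two exposed edges, each with $w(a,f)=48$. All blocks have type $\N$, $\F'\F'$, or $\N\F'\F'$.
\item There is one exposed edge $a$, and $w(a,f)=70$.
The blocks are $\F\N'$, $\F'\F'$, and either $\N\F'\F'$ or both $\N$ and another $\F'\F'$.
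\item There is one exposed edge $a$, and $w(a,f)=48$.
\end{enumerate}
To each exposed edge $a$ we assign a class $K_a$: its own class if it is not void, and a block $\F'\F'$ otherwise.
In (A) the two classes can be chosen distinct.
In (C), if $a$ is void, a block $\F'\F'$ exists:
the other blocks have total surplus $3$, and no other type has more far edges on side $v$ than its surplus.

The edge $a$ sends $48$ to the color of $K_a$, which is admissible.
The two far edges of $K_a$ now send only $1$ each to this color, in place of what they sent in Step~1.
They have load $49$ and rest $99$ each, and the congestions are at most $\max\set{98/100,\ 49/100+2/48}<1$.
In (B), the edge $a$ sends its remaining $22$ to the color of the block $\F'\F'$ other than $K_a$.
The two edges of that block now send $27$ each to their color, so they have load $49$ and rest $73$ each.

Let $D'$ and $S'$ be the analogues of $D$ and $S$ for the direction from $v$ to $u$.
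In (A) we have $D'=396$ and $S'=400$.
In (B), the near edge of $\F\N'$ has to send at most $70$ by $(*)$, so it has no rest. Hence $D'=344$ and $S'=348$.

In (C), the blocks other than $K_a$ and the block of $a$ have total surplus $2$ and contain the other two far edges on side $v$.
Let the \emph{cost} of such a block be its rest on side $v$ plus $100$ for each of its far edges on side $u$.
The possibilities are:
\begin{itemize}
\item one block $\F\F'\F'$, of cost $234$;
\item a block $\F'\F'$, of cost $2$, and one block $\F$, $\F\F$, $\N'$, or $\F\N'$, of cost at most $200$;
\item two blocks of types $\F'$, $\F\F'$, or $\N\F'$, of costs $100$, $101$, and at most $53$, respectively.
\end{itemize}
In the second item we used that the other near edge on side $u$ is single, so that near edges on side $v$ have to send at most $70$ by $(*)$.
If there is no block $\N\F'$, then that near edge is single and $S'-D'\ge 448-198-234>0$.
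Otherwise $S'-D'\ge 400-198-154>0$.

So $D'<S'$ in all three cases.
A near edge on side $v$ has positive rest only in (C), when it is void. Then its rest is at most $70$ and all four far edges on side $u$ are single.
Hence the rests on side $v$ can be spread as in Step~2, and the proof is complete.
\end{proof}

\subsection{Recoloring along a tree}

\begin{lemma}
\label{lem:extend}
There are absolute constants $g$ and $\kappa>0$ with the following property.
Let $e_0$ be an uncolored edge whose distance from every edge of $Z$ is at least $\kappa\log(|Z|+2)$.
Then there is a partial coloring whose colored edges are $e_0$ and those colored by $\varphi$.
\end{lemma}

\begin{proof}
Fix a scheme from Lemma~\ref{lem:scheme} at every colored edge $f\notin Z$.
For an arc $\alpha=(e,f)$ with $f\notin Z$, dividing the amounts sent by $e$ by $w(\alpha)$ gives a probability distribution $p_\alpha$ on the admissible colors.
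For $\beta=(f,h)$, let $M(\alpha,\beta)$ be the probability that $h\in B(e,f,c)$ when $c$ is drawn from $p_\alpha$.
All other entries of the matrix $M$ are $0$.
For a row vector $x$ indexed by the arcs, put $\|x\|^2=\sum_\alpha x(\alpha)^2/w(\alpha)$.

\begin{claim}
\label{cl:norm}
For every $x$, we have $\|xM\|\le\sqrt{\lambda}\,\|x\|$.
\end{claim}

\begin{proofclaim}
We use the Schur test. The load of an arc $\beta$ is $\ell(\beta)=\sum_\alpha w(\alpha)M(\alpha,\beta)$.
By the Cauchy--Schwarz inequality, $(xM)(\beta)^2\le \ell(\beta)\sum_\alpha M(\alpha,\beta)\,x(\alpha)^2/w(\alpha)$. Hence
$$
\|xM\|^2\le\sum_\alpha\frac{x(\alpha)^2}{w(\alpha)}\sum_\beta M(\alpha,\beta)\frac{\ell(\beta)}{w(\beta)}\,.
$$
The inner sum is zero or an average of congestions, so it is at most $\lambda$.
\end{proofclaim}

Fix $\delta\in(0,1/4)$ with $\mu=\sqrt{\lambda}/(1-\delta)<1$.
Below, $C$ stands for constants that depend only on $\lambda$ and $\delta$, and in particular not on $g$.

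We consider rooted trees whose nodes are labeled by edges, and we refer to nodes by their labels.
The root is not in $Z$.
Every other node $f$, with parent $e$, is of one of two kinds.
Either it is an \emph{open} leaf, or it has a \emph{new color} $c$, admissible for $(e,f)$, and its children are the edges of $B(e,f,c)$.
Nodes in $Z$ are always open.
The children of the root are edges of one color that conflict with the root, and they have depth $0$.
Two nodes form a \emph{bad pair} if neither is in $Z$, neither is the parent of the other, and their labels are equal or conflict.
A tree with no bad pair is \emph{clean}.

A child of a node is distinct from the parent of that node and does not conflict with it, by admissibility.
Two children of a node have the same color under $\varphi$, so they do not conflict either.
By Lemma~\ref{lem:walk}, the nodes of a bad pair are therefore at distance at least $g/2-1$ in the tree.

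For an arc $\alpha=(e,f)$ with $e\notin Z$ and an integer $k\ge 0$, we define a random clean tree $T_k(\alpha)$ whose root $e$ has the only child $f$.
If $k=0$ or $f\in Z$, then $f$ is open.
Otherwise, we draw the new color $c$ of $f$ from $p_\alpha$ and take independent trees $T_{k-1}(f,h)$ for $h\in B(e,f,c)$.
We identify their roots with $f$, and condition on the event that the resulting tree is clean.
Let $x_t(\beta)$ be the expected number of nodes at depth $t$ in $T_k(\alpha)$ that form the arc $\beta$ with their parent.

\begin{claim}
\label{cl:tree}
If $g$ is large enough, then the event on which we condition has probability at least $1-\delta$, and
$x_t\le(1-\delta)^{-t}\mathbf 1_\alpha M^t$ entrywise. In particular, $\|x_t\|\le\mu^t$.
\end{claim}

\begin{proofclaim}
We use induction on $k$. The last assertion follows from the preceding one by Claim~\ref{cl:norm}, since $\|\mathbf 1_\alpha\|\le 1$.
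There is nothing to prove if $f$ is open.
Otherwise, fix $c$. Since the trees $T_{k-1}(f,h)$ are clean, there are only two kinds of bad pairs.

The first kind consists of $e$ and a node at depth $t$ in some $T_{k-1}(f,h)$, where $t+2\ge g/2-1$.
At most $13\cdot 12$ arcs end in $N_2(e)\cup\set{e}$, and all weights are at most $130$.
So, by induction, the expected number of such pairs is at most $C\mu^t$.

The second kind consists of nodes at depths $t$ and $t'$ in two different trees, where $t+t'+2\ge g/2-1$.
Let $y$ and $y'$ be the corresponding vectors of expectations.
Write $\beta\sim\beta'$ if the second edges of the arcs $\beta$ and $\beta'$ are equal or conflict.
This relation is symmetric, and each arc is related to at most $13\cdot 12$ arcs.
As the two trees are independent, the expected number of such pairs is at most
$$
\sum_{\beta\sim\beta'}y(\beta)y'(\beta')\le C\|y\|\,\|y'\|\le C\mu^{t+t'}.
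$$

There are at most $12$ trees, so a bad pair exists with probability at most $C\sum_{j\ge g/2-3}(j+1)\mu^j$.
We choose $g$ so that this is at most $\delta$.
Before conditioning, the vector of expectations at depth $t\ge 1$ is at most $(1-\delta)^{-(t-1)}\mathbf 1_\alpha M^t$ by induction.
Conditioning multiplies expectations by at most $(1-\delta)^{-1}$.
\end{proofclaim}

Now give $e_0$ any new color $c_0\in L(e_0)$.
Take independent trees $T_k(e_0,h)$ for the edges $h\in N_2(e_0)$ with $\varphi(h)=c_0$, and identify their roots.
By the estimate for bad pairs of the second kind, the resulting tree is clean with probability at least $1-\delta>3/4$.

Every open node has depth $k$ or lies in $Z$.
By Claim~\ref{cl:tree} and the Cauchy--Schwarz inequality, the expected number of nodes at depth $k$ is at most $C\mu^k\sqrt{|E(G)|}$.
This is less than $1/4$ for large $k$.
A node at depth $t$ is within distance $2(t+1)$ of $e_0$.
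So, with $d=\kappa\log(|Z|+2)$, the expected number of nodes in $Z$ is at most $C\sqrt{|Z|}\sum_{t\ge d/2-1}\mu^t$.
This is less than $1/4$ if $\kappa$ is a large enough constant.
Hence there is a clean tree with no open node.

The labels of this tree are distinct. Give each of them its new color, and keep $\varphi$ on the other edges.
Two conflicting nodes are a parent and its child. The parent receives the old color of the child, and the child receives a different one.
If a node $f$ receives the color $\varphi(h)$ of an edge $h\in N_2(f)$, then $h$ is a child or the parent of $f$, and so $h$ is itself a node.
Thus we obtain the required partial coloring.
\end{proof}

From now on, $g$ is the constant from Lemma~\ref{lem:extend}.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Here $Z=\emptyset$, so Lemma~\ref{lem:extend} lets us color the edges one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
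We use two standard first-moment estimates for random cubic graphs (see, e.g.,~\cite{Wor99}).
The expected number of short cycles is bounded.
For $s\le\log n$, the expected number of connected subgraphs with at most $s$ vertices and more edges than vertices is at most $e^{O(s)}/n$.

By the first estimate, $|Z|\le\log n$ with probability tending to $1$.
Let $W$ be the set of vertices within distance $r$ of a short cycle,
where $r=O(\log\log n)$ is so large that every edge outside $G[W]$ is at distance at least $\kappa\log(\log n+2)$ from $Z$.
By the second estimate, with probability tending to $1$ every component of $G[W]$ contains exactly one cycle.

Take any lists of size $9$. Color $G[W]$ greedily, starting with the cycles and continuing in order of increasing distance from them.
Each edge conflicts with at most six earlier ones, so this succeeds.
Then add the remaining edges one at a time by Lemma~\ref{lem:extend}.
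\end{proof}

\section{Graphs with short cycles}
\label{sec:short}

The reductions of cycles of length at most $5$ in~\cite{DWYY18} are stated for graphs in which all lists have size $10$.
We give direct proofs, which use such lists only next to the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$, with lists $L$, be a counterexample with the fewest vertices.
The hypothesis passes to induced subgraphs, so every proper induced subgraph of $G$ has a strong $L$-edge-coloring.
By Theorem~\ref{thm:girth}, a shortest cycle $C=v_0\dots v_{k-1}$ of $G$ exists and is short.
Every vertex on or adjacent to $C$ has degree $3$.
Otherwise we delete it, color the rest, and color its edges greedily, as each of them has a list of size at least $10$ and conflicts with at most nine edges.
By Lemma~\ref{lem:long}, we have $k\le 5$.

Write $x_i=v_iv_{i+1}$, with indices modulo $k$, and let $y_i=v_iw_i$ be the third edge at $v_i$.
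After coloring $G-V(C)$, we have $|A(x_i)|\ge 6$ and $|A(y_i)|\ge 4$.
If $k=3$, we color the edges $y_i$ and then the edges $x_i$ greedily. So $k\in\set{4,5}$.

\begin{claim}
The length of $C$ is not $4$.
\end{claim}

\begin{proofclaim}
Suppose that $k=4$. Recall that $G$ has no triangles.

First assume that neither $w_0w_2$ nor $w_1w_3$ is an edge, and color $G-V(C)$.
For $i\in\set{0,1}$, we pair $y_i$ with $y_{i+2}$ if $w_i\ne w_{i+2}$, and put both edges into $R$ otherwise.
In the latter case they have at least $7$ available colors each, and every $x_j$ gains one available color.
Hence $|A(x_j)|\ge 8-t$, where $t$ is the number of pairs, and Lemma~\ref{lem:pairs} applies with $n=8$ and $r=4-2t$.

So we may assume that $f=w_0w_2$ is an edge. For $i\in\set{0,2}$, let $s_i=w_iz_i$ be the third edge at $w_i$; note that $z_0\ne z_2$.
Color $G-\set{v_0,v_1,v_2,w_0,w_2}$. This leaves $n=10$ edges uncolored.
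The edges $x_0,x_1,x_2,x_3,y_0,y_2$ have at least $7$ available colors, $f$ has at least $6$, and $y_1,s_0,s_2$ have at least $4$.
Up to symmetry there are three cases, and Lemma~\ref{lem:pairs} applies in each of them.
\begin{itemize}
\item $w_1\notin\set{z_0,z_2}$. We take the pairs $\set{s_0,x_1}$, $\set{s_2,x_0}$, $\set{f,y_1}$, and $R=\emptyset$.
\item $w_1=z_0$ and $w_3=z_2$. Now $x_1,x_3,y_0,y_2$ have at least $8$ available colors.
We take the pairs $\set{s_0,x_2}$, $\set{s_2,x_0}$, and $R=\set{f,y_1}$.
\item $w_1=w_3=z_0$. Now the only colored edge conflicting with any of $x_1,x_2,x_3,y_0,y_1,s_0$ is $y_3$.
We take the pair $\set{s_2,x_0}$ and $R=\set{f,y_2}$.
\end{itemize}
In all cases $G$ is colored, a contradiction.
\end{proofclaim}

Thus $k=5$. Color $G-V(C)$.
The edge $y_i$ does not conflict with $x_i^*=x_{i+2}$; let $P_i=\set{y_i,x_i^*}$.
If $y_i$ and $y_{i+2}$ conflict, then $w_iw_{i+2}$ is an edge and both have at least $5$ available colors. We then call them \emph{linked}.

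As long as fewer than two pairs $P_i$ are colored and the edges of some pair have a common available color, we give this color to both.
Suppose that $j\le 2$ pairs are colored in this way.
Every remaining $x_i^*$ has at least $6-j$ available colors.
Every remaining $y_i$ has at least $4-j$, and at least $5-j$ if it is linked.

Assume first that no remaining pair has a common available color.
Hall's condition holds for every set that contains a pair, and for every other set that contains some $x_i^*$.
So it can fail only if all $5-j$ remaining edges $y_i$ have the same set of $4-j$ available colors.
Then none of them is linked, and their conflicts form a $5$-cycle if $j=0$ and disjoint paths otherwise.
We color them from their common set. No color of this set is available for a remaining $x_i^*$, so these edges can be colored greedily.

Otherwise $j=2$, and among the remaining pairs $P_a,P_b,P_c$, the pair $P_a$ has a common available color $\alpha$.
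If we can color $y_b$ and $y_c$ after giving $\alpha$ to $P_a$, then $x_b^*$ and $x_c^*$ keep two available colors each, and we are done.
If we cannot, then $y_b$ and $y_c$ conflict and $A(y_b)=A(y_c)=\set{\alpha,\beta}$ for some color $\beta$.
In particular, neither is linked, so $b$ and $c$ are consecutive and $y_a$ does not conflict with one of them, say $y_c$.
We give $\alpha$ to $y_a$ and $y_c$, and $\beta$ to $y_b$.
Then $x_a^*$, $x_c^*$, and $x_b^*$ keep at least $2$, $2$, and $3$ available colors, and we color them in this order.
This final contradiction proves the theorem.
\end{proof}

\section{Conclusion}
\label{sec:conc}

By Theorem~\ref{thm:girth}, every subcubic graph with list strong chromatic index $10$ contains a cycle of bounded length.
Our argument needs the branches of the recoloring tree to stay apart, so it gives no improvement in graphs where every edge is close to a short cycle.
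The list version of Conjecture~\ref{con:nine} therefore remains open.

\begin{question}
Does every connected subcubic graph with $\chils{G}=10$ coincide with the Wagner graph or contain $K_{3,3}$ with one subdivided edge?
\end{question}

Every strong edge-coloring of a cubic graph is a normal edge-coloring.
So Theorems~\ref{thm:girth} and~\ref{thm:random} also confirm the bound $9$ on the list normal chromatic index, conjectured in~\cite{LMSS24},
for cubic graphs of large girth and for almost all cubic graphs.

The proof of Lemma~\ref{lem:extend} uses the size of the lists only through Lemma~\ref{lem:scheme}.
With lists of size $8$, an arc may have no admissible color at all, so a further improvement along these lines would need more general recoloring steps.

\begin{question}
Is there a constant $g$ such that every subcubic graph $G$ of girth at least $g$ satisfies $\chils{G}\le 8$?
\end{question}

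\begin{thebibliography}{99}

\bibitem{And92}
L.~D. Andersen.
\newblock The strong chromatic index of a cubic graph is at most 10.
\newblock {\em Discrete Math.}, 108:231--252, 1992.

\bibitem{Ber22}
A.~Bernshteyn.
\newblock A fast distributed algorithm for $(\Delta+1)$-edge-coloring.
\newblock {\em J. Combin. Theory Ser. B}, 152:319--352, 2022.

\bibitem{BD23}
A.~Bernshteyn and A.~Dhawan.
\newblock Fast algorithms for Vizing's theorem on bounded degree graphs.
\newblock arXiv:2303.05408, 2023.

\bibitem{DWYY18}
T.~Dai, G.~Wang, D.~Yang, and G.~Yu.
\newblock Strong list-chromatic index of subcubic graphs.
\newblock {\em Discrete Math.}, 341:3434--3440, 2018.

\bibitem{ERT80}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
\newblock Choosability in graphs.
\newblock {\em Congr. Numer.}, 26:125--157, 1980.

\bibitem{Gav74}
F.~Gavril.
\newblock The intersection graphs of subtrees in trees are exactly the chordal graphs.
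\newblock {\em J. Combin. Theory Ser. B}, 16:47--56, 1974.

\bibitem{HLL22}
H.~Hocquard, D.~Lajou, and B.~Lu\v{z}ar.
\newblock Between proper and strong edge-colorings of subcubic graphs.
\newblock {\em J. Graph Theory}, 101:686--716, 2022.

\bibitem{HQT93}
P.~Hor\'ak, H.~Qing, and W.~T. Trotter.
\newblock Induced matchings in cubic graphs.
\newblock {\em J. Graph Theory}, 17:151--160, 1993.

\bibitem{KLR16}
A.~V. Kostochka, X.~Li, W.~Ruksasakchai, M.~Santana, T.~Wang, and G.~Yu.
\newblock Strong chromatic index of subcubic planar multigraphs.
\newblock {\em European J. Combin.}, 51:380--397, 2016.

\bibitem{LMSS22}
B.~Lu\v{z}ar, E.~M\'a\v{c}ajov\'a, M.~\v{S}koviera, and R.~Sot\'ak.
\newblock Strong edge colorings of graphs and the covers of Kneser graphs.
\newblock {\em J. Graph Theory}, 100:686--697, 2022.

\bibitem{LMSS24}
B.~Lu\v{z}ar, E.~M\'a\v{c}ajov\'a, R.~Sot\'ak, and D.~\v{S}vecov\'a.
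\newblock List strong and list normal edge-coloring of (sub)cubic graphs.
\newblock arXiv:2410.01049, 2024.

\bibitem{SY93}
A.~Steger and M.-L. Yu.
\newblock On induced matchings.
\newblock {\em Discrete Math.}, 120:291--295, 1993.

\bibitem{Wor99}
N.~C. Wormald.
\newblock Models of random regular graphs.
\newblock In {\em Surveys in Combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
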